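\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact Resolution Asymptotics of Non-Adaptive 20 Questions Search with Query-Dependent Noise}
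\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-adaptive search for $k$ targets in the $d$-dimensional unit cube, using $n$ yes/no queries whose noise depends on the size of the query. Zhou, Bai and Hero stated a normal approximation, and hence a strong converse, for the best resolution $\delta^*$ at excess-resolution probability $\eps$. We show that both fail for typical query-dependent channels, and we determine what replaces them. First, we give a variational formula for the decay rate of $\delta^*$, valid for every $k$ and all but countably many $\eps$, and a necessary and sufficient condition for the strong converse. Second, under a non-degeneracy condition, we prove that $-dk\log\delta^*=nB_\eps-\sqrt{V_\eps n\log n}+o(\sqrt{n\log n})$ with explicit constants. This holds for every $k$ when $\eps$ is small, and for every $\eps$ when $k=1$. Third, for a class that contains all query-independent channels, we show that the normal approximation is correct and determine $\log\delta^*$ up to a bounded term.
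\end{abstract}

\begin{IEEEkeywords}
Query-dependent noise, $\eps$-capacity, second-order asymptotics, third-order asymptotics, multiple access channel
\end{IEEEkeywords}

\section{Introduction}
In the noisy 20 questions problem, which goes back to R\'enyi~\cite{renyi}, a questioner locates a hidden point by asking whether it lies in chosen sets, and the answers pass through a noisy channel. Jedynak \emph{et al.}~\cite{jedynak} found optimal policies under an entropy criterion. Kaspi \emph{et al.}~\cite{kaspi18,kaspi15} let the noise depend on the size of the queried set, as it does when a sensor scans a wider area. They found the decay rate of the resolution at vanishing error probability, for one target and for several.

Zhou, Bai and Hero~\cite{zbh} considered $k$ targets in $[0,1]^d$ and a fixed excess-resolution probability $\eps$. Their main result~\cite[Theorem 3]{zbh} states that the best resolution with $n$ non-adaptive queries satisfies
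\begin{align}
-dk\log\delta^*=nC+\sqrt{nV}\,\Phi^{-1}(\eps)+O(\log n),\label{old}
\end{align}
with a remainder between $-\frac12\log n+O(1)$ and $\frac12\log n+O(1)$. Here $C$ is the rate at vanishing error probability and $V$ is the variance of the information density.

\subsection{Main Contributions}
A questioner who may fail with probability $\eps$ can abandon a random part of the cube. Leaving that part out of every query, or putting it into every query, changes the noise without changing the statistics of the answers on the rest. This usually raises the rate, so that \eqref{old} fails in its first term. We prove three results.
\begin{itemize}
\item Theorem~\ref{th1} gives the decay rate of $\delta^*$ for every $k$ and every channel, at all but countably many $\eps$. Corollary~\ref{cor} says exactly when the strong converse holds.
\item Theorem~\ref{th2} shows that abandonment is optimal up to second order, for small $\eps$ or a single target, under a non-degeneracy condition. The second term has order $\sqrt{n\log n}$, and we find its exact coefficient for every $k$.
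\item Theorem~\ref{th3} proves \eqref{old} for a class that includes all query-independent channels. The remainder is $O(1)$ for erasure channels and $\frac12\log n+O(1)$ otherwise.
\end{itemize}
As in the achievability proof of~\cite{zbh}, the queries may be random. Appendix~\ref{app:det} shows that \eqref{old} also fails if one deterministic design must serve all target densities. For $k\ge2$ and large $\eps$ we do not obtain the second-order term in general. Appendix~\ref{app:ex} shows that abandonment can then be suboptimal even at first order.

\subsection{Related Works}
The single-target form of \eqref{old} appears in~\cite{zh21}. See~\cite{zh25} for a survey and~\cite{sun} for moving targets. To our knowledge, \eqref{old} is the sharpest previous statement for static targets.

Abandonment is the analogue of sending the zero codeword under a power constraint averaged over the codebook. That device is known to defeat the strong converse~\cite[Theorem 77]{pthesis},~\cite{kv15}, and Yang \emph{et al.}~\cite{yang} showed that it leads to a $\sqrt{n\log n}$ term for the Gaussian channel. In search, the cost acts through the channel, and all $k$ targets share one codebook.

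Our coefficient $V_\eps$ is the constant-composition dispersion of Scarlett \emph{et al.}~\cite{scarlett} for a multiple access channel (MAC). Yavas and Tan~\cite{yt}, following Tan~\cite{tan}, recently proved a matching converse for a broad class of two-user MACs at fixed error probability. Lemma~\ref{lem:reveal} follows their plan of bounding the output divergence, passing to cells with controlled covariance, and transferring correlation bounds from outputs to inputs. We need $k$ users and error probabilities near $n^{-1/2}$, which a central limit theorem does not reach. We therefore use a sequential change of measure, built on a discrete form of Eldan's stochastic localization~\cite{eldan}.

The remaining tools are standard. They are information spectrum bounds~\cite{han}, the volume argument for lossy reproduction~\cite{kv13}, weak regularity~\cite{fk}, and the third-order methods of~\cite{ppv,pthesis,tt,aw}.

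\section{Problem Formulation}
\subsection*{Notation}
We write $[k]=\{1,\dots,k\}$. Logarithms are natural, $h$ is the binary entropy, $\Phi$ is the standard Gaussian distribution function, and $|\cA|$ is the volume of $\cA$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $\|\cdot\|_F$ is the Frobenius norm. The letters $c$ and $K$ denote positive constants. These and the constants in $O(\cdot)$ may depend on the channel and on $k,d,\eps$, unless we say otherwise. Throughout, $\sigma:=\sqrt{n\log n}$.

\subsection{The Search Model and the Query-Dependent Channel}
The targets $\bS_1,\dots,\bS_k$ are independent, with a common density on $[0,1]^d$. Queries $\cA_1,\dots,\cA_n$ assign to each point $\bs$ the codeword $x(\bs)\in\{0,1\}^n$, where $x_l(\bs)=1$ if and only if $\bs\in\cA_l$. The vector $Z$ of true answers is the coordinatewise OR of the codewords $X_i=x(\bS_i)$. With $q_l=|\cA_l|$, the responses $Y$ have law
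\begin{align*}
W(y|z)=\prod_{l\in[n]}W_{q_l}(y_l|z_l).
\end{align*}
Each $W_q$ has binary input and a finite output alphabet. We assume that $\|W_q(\cdot|z)-W_{q'}(\cdot|z)\|_1\le\mu|q-q'|$ for some $\mu$. Examples are the binary symmetric channel (BSC) and the binary erasure channel (BEC) with a Lipschitz noise level $f(q)$, where $f\le\frac12$ for the BSC.

\subsection{Definition of the Fundamental Limit}
A decoder maps $Y$ to a set of at most $k$ points. A \emph{miss} occurs if some target is at $L_\infty$ distance more than $\delta$ from this set. A \emph{false alarm} occurs if some output point is at distance more than $\delta$ from all targets.

\begin{definition}
An $(n,k,d,\delta,\eps)$-procedure is a choice of $n$ queries and a decoder, possibly random but independent of the targets and the noise, for which the miss and false alarm probabilities are at most $\eps$ under every target density. The infimum of the achievable $\delta$ is $\delta^*$, and $L^*(n,\eps):=-dk\log\delta^*$.
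\end{definition}

Our achievability bounds control the union of the two error events for every position of the targets. Our converses use only misses and the uniform density. All the asymptotic results therefore also hold for deterministic queries designed for a known density, when that density is uniform or least favorable.

\section{Main Results and Discussions}
\subsection{Preliminary Definitions}
Let $Q_{\pi,q}$ and $I(\pi,q)$ be the output law and the mutual information of $W_q$ with a Bernoulli$(\pi)$ input. For $0<\pi<1$, let $D_z(\pi,q)$ and $v_z(\pi,q)$ be the mean and the variance of $\log\big(W_q(Y|z)/Q_{\pi,q}(Y)\big)$ under $W_q(\cdot|z)$. Put $\lambda:=D_1-D_0=\partial I/\partial\pi$. These functions are continuous, and $\partial^2I/\partial\pi^2<0$ unless the two rows of $W_q$ are equal. We will use the identity
\begin{align}
\pi D_1(\pi',q)+(1-\pi)D_0(\pi',q)=I(\pi',q)+\lambda(\pi',q)(\pi-\pi')=I(\pi,q)+D(Q_{\pi,q}\|Q_{\pi',q}).\label{tangent}
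\end{align}
Put $\pi_p:=1-(1-p)^k$ and $a:=(1-\eps)^{1/k}$, and define
\begin{align}
C&:=\max_pI(\pi_p,p),\qquad \bar C:=\max_{\pi,q}I(\pi,q),\label{defC}\\
B_\eps&:=\max\{I(\pi_p,q):\ ap\le q\le ap+1-a\},\label{defB}\\
\bar B_\eps&:=\max\{I(\pi,q):\ (1-\eps)\pi\le\pi_q,\ (1-\eps)(1-\pi)\le1-\pi_q\}.\label{defBbar}
\end{align}
All variables range over $[0,1]$, and we assume that $C>0$. In \eqref{defB}, $a$ is the volume that is searched and $p$ is the fraction of it that each query covers. Both $B_\eps$ and $\bar B_\eps$ are continuous in $\eps$. Let $\cM_\eps$ be the set of maximizers $(p,q)$ in \eqref{defB}, and define
\begin{align}
V(p,q)&:=\pi_pv_1+(1-\pi_p)v_0+\lambda^2\big[\pi_p(1-\pi_p)-kp(1-p)^{2k-1}\big],\qquad V_\eps:=\min_{\cM_\eps}V,\label{defV}
\end{align}
where $v_0,v_1,\lambda$ are evaluated at $(\pi_p,q)$. The bracket vanishes for $k=1$.

A \emph{profile} consists of a random class $\omega$, an independent time-sharing variable $U$, both with finite range, and a function $p(\omega,U)\in[0,1]$. Put $q(U)=\E[p(\omega,U)|U]$. For independent copies $\omega_1,\dots,\omega_k$ of $\omega$, define
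\begin{align}
\sR:=\min_{\emptyset\ne J\subseteq[k]}\frac k{|J|}\,\E_U\bigg[\prod_{i\notin J}\big(1-p(\omega_i,U)\big)\cdot I\Big(1-\prod_{i\in J}\big(1-p(\omega_i,U)\big),\,q(U)\Big)\bigg].\label{defR}
\end{align}
Finally, let $C_\eps$ be the supremum of the numbers $R$ such that $\Pr\{\sR<R\}<\eps$ for some profile. It is nondecreasing in $\eps$, and we write $C_{\eps+}$ for its right limit.

\subsection{Non-Asymptotic Bounds}
Let $P$ be a distribution on $\{0,1\}^n$ with coordinate means $\bar q_l$, and let $\bar W=\prod_lW_{\bar q_l}$. For independent $X_1,X_2,\ldots\sim P$, let $Z_J$ be the OR of the $X_i$ with $i\in J$, and let $\bar W_j(y|z)=\E\,\bar W(y|z\vee Z_{[j]})$ for $j\ge0$. For $N=M^d$, $t\in[k]$ and $Y\sim\bar W(\cdot|Z_{[t]})$, define
\begin{align}
\Psi_t:=\min\bigg\{1,\sum_{\emptyset\ne J\subseteq[t]}\ \sum_{j:\,1\le t-|J|+j\le k}N^{|J|}n^{|J|-j}\,\frac{\bar W_j(Y|Z_{[t]\setminus J})}{\bar W(Y|Z_{[t]})}\bigg\}.\label{defPsi}
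\end{align}

\begin{theorem}\label{ach}
For every $P$ and every positive integer $M$, there is an $(n,k,d,\frac1{2M},\eps)$-procedure with
\begin{align*}
\eps\le\frac{\mu n}{\sqrt N}+\frac kn+\max_{t\in[k]}\E\Psi_t.
\end{align*}
\end{theorem}

Every procedure has a realization whose miss probability under the uniform density is at most $\eps$. In all converse arguments we fix such a realization. We let $\cC$ be the event that there is no miss, and we put $L:=-k\log(k(2\delta)^d)=-dk\log\delta-O(1)$.

\begin{theorem}\label{con}
For every nonempty $J\subseteq[k]$, every $\gamma$, and every distribution $Q$ of $Y$, which may depend on $(\bS_i)_{i\notin J}$,
\begin{align}
\Pr\Big\{\cC,\ \log\frac{W(Y|Z)}{Q(Y)}\le\frac{|J|}kL-\gamma\Big\}\le e^{-\gamma}.\label{cover}
\end{align}
If the targets are conditioned to lie in a set of volume $\alpha$, and the conditional miss probability is $\se$, then
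\begin{align}
I(Z;Y)\ge(1-\se)(L+k\log\alpha)-\log2.\label{fano}
\end{align}
\end{theorem}

\subsection{Asymptotic Results and Further Discussions}
\begin{theorem}[First order]\label{th1}
For all $k,d$ and $\eps\in(0,1)$,
\begin{align*}
C\le B_\eps\le C_\eps\le\liminf_{n\to\infty}\frac{L^*(n,\eps)}n\le\limsup_{n\to\infty}\frac{L^*(n,\eps)}n\le C_{\eps+}\le\bar B_\eps\le\bar C.
\end{align*}
Hence the limit exists and equals $C_\eps$ for all but countably many $\eps$. It equals $B_\eps$ for every $\eps$ if $k=1$, or if $I(\pi,q)$ is nondecreasing in $q$.
\end{theorem}

\begin{corollary}\label{cor}
The limit of $L^*(n,\eps)/n$ equals $C$ for all $\eps\in(0,1)$ if and only if $C=\bar C$. If $\lambda(\pi_p,p)\ne0$ at some maximizer $p$ that defines $C$, then $B_\eps>C$, and \eqref{old} fails, for every $\eps\in(0,1)$.
\end{corollary}

The converse proof in~\cite{zbh} applies the Berry--Esseen theorem as if the answers $Z_1,\dots,Z_n$ were independent. They are functions of the same targets, and under abandonment they are strongly dependent. Our main result gives the correct expansion.

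\begin{theorem}[Second order]\label{th2}
For all $k,d$ and $\eps\in(0,1)$, we have $L^*(n,\eps)\ge nB_\eps-\sqrt{V_\eps n\log n}-O(\sqrt n)$. Moreover,
\begin{align}
L^*(n,\eps)=nB_\eps-\sqrt{V_\eps\,n\log n}+o\big(\sqrt{n\log n}\big)\label{main}
\end{align}
in each of the following cases.
\begin{enumerate}
\item[(a)] $k=1$, and $\lambda(p,q)\ne0$ for all $(p,q)\in\cM_\eps$.
\item[(b)] $k$ is arbitrary, $C$ has a unique maximizer $p^*$, $I$ is continuously differentiable near $(\pi_{p^*},p^*)$, $\lambda(\pi_{p^*},p^*)\ne0$, and $\eps<\eps_0$. Here $\eps_0>0$ depends only on $k$ and the channel.
\end{enumerate}
\end{theorem}

Abandonment gains nothing if the best channel can already be used with its best input. Call a channel an \emph{erasure channel} if its two transition probabilities to an output letter are equal whenever both are positive.

\begin{theorem}[Third order]\label{th3}
Suppose that for some $q^*$ the input $\pi_{q^*}$ achieves the capacity of $W_{q^*}$, and that every $W_q$ is a degraded version of $W_{q^*}$. This holds for every query-independent channel. Then, with $V=V(q^*,q^*)$, for all $k,d$ and $\eps\in(0,1)$,
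\begin{align*}
L^*(n,\eps)=nC+\sqrt{nV}\,\Phi^{-1}(\eps)+\frac\chi2\log n+O(1),
\end{align*}
where $\chi=0$ if $W_{q^*}$ is an erasure channel and $\chi=1$ otherwise.
\end{theorem}

\subsection{Specializations to Query-Dependent BSC and BEC}
For these channels the capacity-achieving input is $\pi=\frac12$, which corresponds to $p_0=1-2^{-1/k}$. Thus $C=\bar C$ if and only if $f(p_0)=\min f$, and in that case Theorem~\ref{th3} applies. Otherwise \eqref{old} fails for $\eps$ near one. If $f'(p_0)\ne0$, then $p_0$ does not attain $C$, and \eqref{old} fails for every $\eps$.

Consider the BEC with $f(q)=0.6+0.2q$ and $k=2$, which is used in~\cite[Fig.~1]{zbh}. Here $I(\pi_p,q)=(0.4-0.2q)h(\pi_p)$ and $C<0.240$. The choice $p=0.256$, $q=\sqrt{0.7}\,p$ gives $B_{0.3}>0.245$. The maximizer of $C$ lies in $(0,p_0)$, where the objective is strictly log-concave, so Theorem~\ref{th2}(b) applies for small $\eps$.

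\section{Proof of the Non-Asymptotic Achievability Bound (Theorem~\ref{ach})}\label{sec:ach}
\subsection{The Query Procedure and Its Error Probability}
Split the cube into $N$ cells of side $1/M$, and give the cells independent codewords drawn from $P$. Query $l$ is the union of the cells whose codeword has a one in position $l$. For a set $\cB$ of cells, let $Z(\cB)$ be the OR of their codewords. The decoder maximizes $\bar W(Y|Z(\cB))(nN)^{-|\cB|}$ over $1\le|\cB|\le k$ and outputs the centers of the chosen cells.

Fix the targets, and suppose that they occupy $t$ cells. Neither error occurs if the decoder finds exactly these cells. Since $\E|q_l-\bar q_l|\le N^{-1/2}$, replacing the channel by $\bar W$ changes the error probability by at most $\mu n/\sqrt N$.

Condition on $Y$ and on the $t$ true codewords. At most $N^j$ sets $\cB$ omit exactly the true cells indexed by $J$ and contain $j$ other cells. By Markov's inequality, each of them scores at least as well as the true set with probability at most
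\begin{align}
(nN)^{|J|-j}\,\bar W_j(Y|Z_{[t]\setminus J})\big/\bar W(Y|Z_{[t]}).\label{markov}
\end{align}
The ratio has expectation at most one when $J=\emptyset$, so those terms contribute at most $k/n$. The union bound over the other terms gives $\Psi_t$. \hfill$\square$

\subsection{Two Lemmas for Evaluating the Bound}
\begin{lemma}\label{lem:thr}
Keep the kernels $\bar W$ and $\bar W_j$ in \eqref{defPsi}, but let the bits $X_{il}$, $i\in[t]$, be independent with means $p_{il}$. Let $\imath_J=\log\big(\bar W(Y|Z_{[t]})/P(Y|X_{[t]\setminus J})\big)$, where the denominator is the true conditional law. Then, for every event $\cE$,
\begin{align*}
\E[\Psi_t;\cE]\le\sum_{\emptyset\ne J\subseteq[t]}\Pr\{\cE,\ \imath_J\le|J|\log N+(k+2)\log n\}+O(1/n).
\end{align*}
Each $\imath_J$ has variance $O(n)$ and mean $\sum_l\prod_{i\in[t]\setminus J}(1-p_{il})\cdot I\big(1-\prod_{i\in J}(1-p_{il}),\bar q_l\big)$.
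\end{lemma}
\begin{IEEEproof}
By Markov's inequality, $\bar W_j(Y|Z_{[t]\setminus J})\le nP(Y|X_{[t]\setminus J})$ except with probability $1/n$. The corresponding term of \eqref{defPsi} is then at most $N^{|J|}n^{k+1}e^{-\imath_J}$, which is at most $1/n$ when $\imath_J$ exceeds the threshold. The moments follow because $\imath_J$ is a sum of independent information densities on finite alphabets.
\end{IEEEproof}

The next inequality is known (cf.~\cite[Lemmas 1 and 2]{yke}).
\begin{lemma}\label{lem:strict}
If $I(\pi_p,q)>0$, $1\le j\le t\le k$ and $j<k$, then $(1-p)^{t-j}I(1-(1-p)^j,q)>\frac jkI(\pi_p,q)$.
\end{lemma}
\begin{IEEEproof}
It suffices to take $t=k$. For one channel use with independent Bernoulli$(p)$ inputs, put $\iota_i=I(X_i;Y|X_{i+1},\dots,X_k)$. The left side is $\iota_1+\dots+\iota_j$, and $I(\pi_p,q)=\iota_1+\dots+\iota_k$. Independence and symmetry make $\iota_i$ nonincreasing, and $\iota_1-\iota_2=I(X_1;X_2|Y,X_3,\dots,X_k)$. If this vanished, then $W_q(y|0)W_q(y|1)=W_q(y|1)^2$ for all $y$, and the rows of $W_q$ would be equal.
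\end{IEEEproof}

\section{Proof of the Non-Asymptotic Converse Bound (Theorem~\ref{con})}
Given $Y=y$, the event $\cC$ confines each target to a union of at most $k$ cubes of side $2\delta$. This union has volume at most $e^{-L/k}$. On the event in \eqref{cover} we have $W(y|Z)\le e^{|J|L/k-\gamma}Q(y)$. Integrating over $(\bS_i)_{i\in J}$ and summing over $y$ proves \eqref{cover}. If the conditioned targets were independent of $Y$, then $\cC$ would have probability at most $e^{-L}\alpha^{-k}$. Data processing for relative entropy now gives \eqref{fano}. \hfill$\square$

We record a consequence. Let $Q=\prod_lQ_{\pi_l,q_l}$ with all $\pi_l\in[\zeta,1-\zeta]$, and put $\imath=\log(W(Y|Z)/Q(Y))$. With $D_{1l}$ and $\lambda_l$ evaluated at $(\pi_l,q_l)$, the conditional mean of $\imath$ given the targets is
\begin{align}
F=F(X_1,\dots,X_k):=\sum_l\Big[D_{1l}-\lambda_l\prod_{i\in[k]}(1-X_{il})\Big].\label{defF}
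\end{align}
With $K_0=\log(1/\zeta)$, we have $0\le F\le K_0n$ and $|\lambda_l|\le K_0$. The summands $\imath_l$ of $\imath$ satisfy $\imath_l\le K_0$ and $\E[e^{-\imath_l}|Z]\le1$, so they are uniformly sub-exponential. Bernstein's inequality and \eqref{cover} with $\gamma=3\log n$ give a constant $K_1$ such that
\begin{align}
\Pr\{\cC\setminus\cG\}\le2n^{-3},\qquad\text{where }\cG:=\{F\ge L-K_1\sigma\}.\label{defG}
\end{align}

\section{Proof of First-Order Asymptotics (Theorem~\ref{th1})}
\subsection{Achievability Proof}
Take a profile with $\Pr\{\sR<R\}<\eps$, and let $0<R'<R$. Fix $u_1,\dots,u_n$ whose empirical distribution tends to the law of $U$. Let $P$ first draw a class $\omega$ and then draw independent bits with means $p(\omega,u_l)$. Thus $\bar q_l=q(u_l)$. Take $M=\lfloor e^{nR'/(dk)}\rfloor$.

Condition on the classes of $X_1,\dots,X_k$, of which $\Psi_t$ involves only the first $t$. If $\sR\ge R$, every $\imath_J$ in Lemma~\ref{lem:thr} has mean at least $n|J|R/k-o(n)$, because omitting the factors with $i>t$ only increases the mean. By Chebyshev's inequality, $\E\Psi_t\le\Pr\{\sR<R\}+o(1)$. Hence $\liminf L^*/n\ge C_\eps$.

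\subsection{Converse Proof}
Fix $\eta,\zeta>0$, and let $X$ be the codeword of a uniform point. For a partition of the cube with class label $\omega$, write $p_\omega=\E[X|\omega]$. There is a partition with at most $2^{1/\eta^2}$ classes such that
\begin{align}
\E|\ip{v_\omega}{X-p_\omega}|\le\eta n\quad\text{for all choices of }v_\omega\in[-1,1]^n.\label{reg}
\end{align}
Indeed, if \eqref{reg} fails, split each class by the sign of the inner product. By Cauchy--Schwarz this increases $\E\|p_\omega\|^2$ by more than $\eta^2n$, and $\E\|p_\omega\|^2\le n$. Take the profile in which $U$ is uniform on $[n]$ and $p(\omega,l)=p_{\omega l}$, so that $q(l)=q_l$. Let $\omega_i$ be the class of $\bS_i$.

Fix $J$, and define a product law $Q$ as follows. If $X_{il}=1$ for some $i\notin J$, its $l$-th factor is $W_{q_l}(\cdot|1)$. Otherwise it is $Q_{\pi'_l,q_l}$, where
\begin{align*}
\pi'_l=\zeta+(1-2\zeta)\Big(1-\prod_{i\in J}(1-p_{\omega_il})\Big).
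\end{align*}
Given the targets, $\log(W/Q)$ has variance $O(n)$ and mean
\begin{align*}
\sum_l\prod_{i\notin J}(1-X_{il})\Big[D_1(\pi'_l,q_l)-\lambda(\pi'_l,q_l)\prod_{i\in J}(1-X_{il})\Big].
\end{align*}
Replace $X_i$ by $p_{\omega_i}$, one index at a time. By \eqref{reg} and independence, the total change is $O(\eta n\log(1/\zeta))$ in $L^1$. By \eqref{tangent}, the result is at most $n$ times the expectation in \eqref{defR}, plus $-n\log(1-2\zeta)$.

Apply \eqref{cover} with $\gamma=\log n$ to each $J$ and each of the boundedly many class tuples. Outside an event of probability $O(\sqrt\eta\log(1/\zeta))+o(1)$, the event $\cC$ implies
\begin{align*}
\sR\ge L/n-k\sqrt\eta+k\log(1-2\zeta)-o(1).
\end{align*}
Letting $n\to\infty$, then $\eta\to0$, and then $\zeta\to0$ gives $\limsup L^*/n\le C_{\eps+}$.

\subsection{The Explicit Bounds and Corollary~\ref{cor}}
Let $(p,q)\in\cM_{\eps'}$ with $\eps'<\eps$. Use two classes and no time sharing. The first class has probability $(1-\eps')^{1/k}$ and parameter $p$. The parameter of the second is chosen to make the mean equal to $q$. By Lemma~\ref{lem:strict}, $\sR=I(\pi_p,q)$ when all $\omega_i$ are in the first class. Hence $C_\eps\ge B_\eps$ by continuity.

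Conversely, suppose that $\Pr\{\sR\ge R\}>1-\eps$. Let $\pi(U)$ be the conditional mean of $1-\prod_i(1-p(\omega_i,U))$ given $U$ and this event. Without conditioning on the event, the mean is $\pi_{q(U)}$, so $(\pi(U),q(U))$ is feasible in \eqref{defBbar}. The term $J=[k]$ and concavity give $R\le\bar B_\eps$. By continuity, $C_{\eps+}\le\bar B_\eps$.

For $k=1$, \eqref{defB} and \eqref{defBbar} coincide. If $I$ is nondecreasing in $q$, then \eqref{defBbar} has a maximizer $(\pi_p,q)$ with $p\le q$, since otherwise we may raise $q$ to $p$. Its second constraint reads $a(1-p)\le1-q$, so $(p,q)$ is feasible in \eqref{defB}. This proves Theorem~\ref{th1}.

As $\eps\to1$, the feasible set in \eqref{defB} fills the unit square, so $B_\eps\to\bar C$. For every $\eps$, a point $(p,p)$ with $0<p<1$ is interior to that set. If $\lambda(\pi_p,p)\ne0$, a small change in its first coordinate increases $I$. This proves the corollary. \hfill$\square$

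\section{Proof of Second-Order Asymptotics (Theorem~\ref{th2})}
We abbreviate $B=B_\eps$ and $\cM=\cM_\eps$. Since $B>0$, the compact set $\cM$ lies in $(0,1)^2$.

\subsection{Achievability Proof}
Let $(p,q)\in\cM$ attain $V_\eps$. Put $a_n=(1-\eps+K/\sqrt n)^{1/k}$ and $p_n=p+K'(q-p)/\sqrt n$. A \emph{live} codeword has independent Bernoulli$(p_n)$ bits, conditioned on its weight being within $\sqrt n$ of $np_n$. This condition has probability at least $3/4$, and the conditional bit mean $p_n'$ is within $n^{-1/2}$ of $p_n$.

Since $(q,q)$ is interior to the feasible set, we have $a_np'_n\le q\le a_np_n'+1-a_n$ once $K'$ is large in terms of $K$. Let $P$ draw a live codeword with probability $a_n$. Otherwise it draws independent bits, with their mean chosen so that $\bar q_l=q$. Then
\begin{align*}
\E\Psi_t\le1-a_n^k+(4/3)^k\,\E'[\Psi_t;\cE].
\end{align*}
Here $\E'$ refers to unconditioned Bernoulli$(p_n)$ codewords, and $\cE$ is the event that all $t$ weights satisfy the condition.

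Take $k\log N=nB-\sqrt{V_\eps}\,\sigma-K''\sqrt n+o(1)$ and apply Lemma~\ref{lem:thr}. By Lemma~\ref{lem:strict}, the terms with $|J|<k$ contribute $O(1/n)$. For $J=[k]$, on $\cE$, the variable $\imath_J$ differs by $O(\sqrt n)$ from
\begin{align*}
\imath_J-\lambda(\pi_{p_n},q)(1-p_n)^{k-1}\sum_{i,l}(X_{il}-p_n).
\end{align*}
The subtracted sum is the projection of $\imath_J$ onto centered functions of single codewords. The difference is therefore a sum of $n$ i.i.d.\ bounded variables with mean $B+O(n^{-1/2})$ and variance $V(p_n,q)=V_\eps+O(n^{-1/2})$.

If $V_\eps>0$ and $K''$ is large, the Berry--Esseen theorem bounds this term by $\Phi(-\sqrt{\log n})+O(n^{-1/2})=O(n^{-1/2})$. If $V_\eps=0$, Chebyshev's inequality gives the same bound. For large $n$ the constant does not depend on $K$ or $K'$. A large $K$ thus makes the total error at most $\eps$.

\subsection{Outline of the Converse Proof}
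Take procedures with $\delta\le2\delta^*$. By the achievability part,
\begin{align}
L\ge nB-O(\sigma).\label{Llow}
\end{align}
Fix $\zeta<\frac12$ with $\zeta\log(1/\zeta)-\log(1-\zeta)\le C/2$. For a set $\cL$ of volume $\alpha$, let $P_\cL$ be the law conditioned on all targets lying in $\cL$. Let $\se$ and $p_l$ be the miss probability and the mean of $X_{il}$ under $P_\cL$. Let $\pi_l$ be $\pi_{p_l}$ clipped to $[\zeta,1-\zeta]$, and define $Q,\imath,F,\cG$ as in \eqref{defF} and \eqref{defG}. Let $I_l$ be the mean of $\imath_l$ under $P_\cL$. Then $I_l=I(\pi_{p_l},q_l)$ if there is no clipping, and $I(\pi_{p_l},q_l)\le I_l\le C/2$ otherwise.

In Sections~\ref{sec:one} and~\ref{sec:many} we find a set $\cL$, with $\alpha$ bounded below, that has three properties.
\begin{enumerate}
\item[(P1)] $\se=O(\sigma/n)$ and $\sum_lI_l\le nB+O(1)$.
\item[(P2)] Each fixed neighborhood of $\cM$ contains all but $O(\sigma)$ of the points $(p_l,q_l)$.
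\item[(P3)] $\E_\cL[F|\cG]\le nB+O(1)$.
\end{enumerate}
In Sections~\ref{sec:reveal} and~\ref{sec:tilt} we deduce \eqref{main} from them. We write $\rho(\bs)=\Pr\{\cC|\bS_1=\bs\}$.

\subsection{The Searched Region in Case (a)}\label{sec:one}
Let $\cL=\{\rho\ge1/n\}$. Then $\alpha(1-\se)\ge a-1/n$. Let $B(\alpha)$ denote \eqref{defB} with $\alpha$ in place of $a$. Each $(p_l,q_l)$ is feasible for $\alpha$, so $I_l\le B(\alpha)$. By \eqref{defG}, $P_\cL(\cG^c)=O(n^{-2})$, and hence
\begin{align}
L-K_1\sigma\le\E_\cL[F|\cG]\le\sum_lI_l+O(1)\le nB(\alpha)+O(1).\label{chain1}
\end{align}
For fixed $q$, the feasible $p$ are those in $[q-\frac{1-\alpha}\alpha(1-q),\,q+\frac{1-\alpha}\alpha q]\cap[0,1]$. As $\alpha\to a$, the maximizers approach $\cM$, near which $|\lambda|$ lies between two positive constants. Moving $p$ by a distance of order $|\alpha-a|$ shows that $B(\alpha)\le B+O(1/n)$ for $a-1/n\le\alpha\le a$. It also shows that $B(\alpha)\le B-c(\alpha-a)$ for $\alpha\ge a$ near $a$, and monotonicity extends this to all $\alpha\ge a$.

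Now \eqref{Llow} and \eqref{chain1} give $|\alpha-a|=O(\sigma/n)$, and (P1) and (P3) follow. They also give $\sum_l(B(\alpha)-I_l)=O(\sigma)$. The terms are nonnegative, and they are bounded below outside any neighborhood of $\cM$. This gives (P2).

\subsection{The Searched Region in Case (b)}\label{sec:many}
In this subsection the constants $\eta,\tau,c,c_0,\dots,c_3$ do not depend on $\eps$. We write $o_\eps$ for any quantity that is bounded in absolute value, for large $n$, by a function of $\eps$ that tends to zero with $\eps$.

Put $\pi^*=\pi_{p^*}$ and $\lambda^*=\lambda(\pi^*,p^*)$. For $x\in[0,1]$, let $x^\circ=x$ if $\lambda^*>0$ and $x^\circ=1-x$ if $\lambda^*<0$. The \emph{cost} of a point is $w(\bs)=\frac1n\sum_lx_l(\bs)^\circ$, and we put $w^*=(p^*)^\circ$. Since $p^*$ is a stationary point in \eqref{defC}, the derivative of $I$ with respect to $q^\circ$ at $(\pi^*,p^*)$ is $-\Lambda$, where $\Lambda=|\lambda^*|k(1-p^*)^{k-1}>0$. Define $\eta$ by
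\begin{align}
4kK_0\eta=\Lambda w^*/(16k).\label{eta}
\end{align}

\subsubsection{All class means are close to $p^*$}
Consider any partition of the cube with label $\omega$, at most $n^3$ classes, and class means $p_\omega$. By \eqref{fano},
\begin{align*}
(1-\eps)L-\log2\le3\log n+\sum_lI(Z_l;Y_l|\omega(\bS_1)).
\end{align*}
The $l$-th term equals $\int I(1-(1-p)(1-\bar\nu)^{k-1},\bar\nu)\,d\nu(p)$, where $\nu$ is the law of $p_{\omega l}$ and $\bar\nu=q_l$ is its mean. This is a continuous function on the compact set of laws on $[0,1]$. By strict concavity, its only maximizer is the point mass at $p^*$, where its value is $C$. Since $L\ge nC-o(n)$, we obtain
\begin{align}
\E\,\frac1n\sum_l|p_{\omega l}-p^*|=o_\eps.\label{flat}
\end{align}
The trivial partition gives $\frac1n\sum_l|q_l-p^*|=o_\eps$. Partitioning by the sign of an inner product gives, uniformly in $v\in[-1,1]^n$,
\begin{align}
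\E|\ip v{X_1-p^*\one}|=o_\eps n.\label{lin}
\end{align}

\subsubsection{Construction of $\cL$}
Let $c>0$ be a constant chosen in the next step. Remove $\cH=\{w\ge w^*+c\}$ from the cube. Then repeat the following as long as possible: choose $v_j\in[-1,1]^n$ such that the set $\cE_j$ of remaining points with $\ip{v_j}{x(\bs)-p^*\one}>\eta n$ has volume at least $n^{-2}$, and remove $\cE_j$. There are at most $n^2$ rounds. The remaining set $\cL$ satisfies
\begin{align}
\big|\{\bs\in\cL:\ |\ip v{x(\bs)-p^*\one}|>\eta n\}\big|<2n^{-2}\quad\text{for all }v\in[-1,1]^n.\label{pseudo}
\end{align}
By \eqref{lin}, $|\cH|=o_\eps$. By \eqref{flat}, $\sum_j|\cE_j|=o_\eps$. Hence $\alpha=1-o_\eps$. Define
\begin{align*}
\xi=\alpha-a,\qquad\kappa_l=\int_{\cL^c}x_l(\bs)^\circ\,d\bs,\qquad\kappa=\frac1n\sum_l\kappa_l=\int_{\cL^c}w.
\end{align*}

\subsubsection{Successes outside $\cL$ are expensive}
We claim that
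\begin{align}
(w^*+c)\int_{\cL^c}\rho\le\kappa+O(1/n).\label{pay}
\end{align}
On $\cH$ we have $(w^*+c)\rho\le w$. Next, fix $c_0<\frac12$ with $h(c_0)<C/(2k)$. There are at most $e^{nh(c_0)}$ codewords of cost below $c_0$. For each of them, the probability that $\bS_1$ has this codeword and is not missed is at most $e^{-L/k}$, because $Y$ depends on $\bS_1$ only through its codeword. Thus $\int_{\{w<c_0\}}\rho$ is exponentially small.

It remains to treat points $\bs\in\cE_j$ with $w(\bs)\ge c_0$. Let $\imath^{(j)}$ be the variable $\imath$ formed with the parameters $\pi^*+\tau v_{jl}$ in place of $\pi_l$, where $\tau$ is small. Condition on $\bS_1=\bs$. In \eqref{defF} we may replace each $q_l$ and each $X_{il}$ with $i\ge2$ by $p^*$, at an $L^1$ cost of $o_\eps n$, by uniform continuity and \eqref{lin}. The resulting input parameter in position $l$ is $\pi^*+(1-p^*)^{k-1}(x_l(\bs)-p^*)$. By \eqref{tangent} and Taylor's formula, $\imath^{(j)}/n$ is within $o_\eps$ in $L^1$ of
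\begin{align*}
C+(1-p^*)^{k-1}\Big[|\lambda^*|\big(w(\bs)-w^*\big)-|I''|\,\frac\tau n\ip{v_j}{x(\bs)-p^*\one}\Big]+O(\tau^2),
\end{align*}
where $I''=\partial^2I/\partial\pi^2<0$ is evaluated at $(\pi^*,p^*)$. The bracket is at most $|\lambda^*|c-|I''|\tau\eta$. Choose first $\tau$ and then $c$ so small that the whole expression is at most $C-c_1$ for some $c_1>0$. Then
\begin{align*}
\Pr\{\imath^{(j)}>L-3\log n\,|\,\bS_1=\bs\}=o_\eps,
\end{align*}
which is at most $w(\bs)/(w^*+c)$ for small $\eps$. By \eqref{cover}, the events $\cC\cap\{\imath^{(j)}\le L-3\log n\}$ have total probability at most $1/n$. This proves \eqref{pay}.

\subsubsection{Counting successes}
We have $a^k\le\Pr\{\cC\}\le\alpha^k(1-\se)+k\int_{\cL^c}\rho$. Also $\alpha^k-a^k=k\xi(1+o_\eps)$ and $\alpha^k\ge\frac12$. So \eqref{pay} gives
\begin{align*}
\frac{\se}{2k}\le\xi+o_\eps|\xi|+\frac{\kappa}{w^*+c}+O(1/n).
\end{align*}
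If $\xi\ge0$, this implies $w^*\xi+\kappa\ge w^*\se/(4k)-O(1/n)$, and trivially $w^*\xi+\kappa\ge w^*(\xi+\kappa)$. If $\xi<0$, it implies $(w^*+c/2)|\xi|+w^*\se/(2k)\le\kappa+O(1/n)$. In both cases there is a constant $c_2>0$ such that
\begin{align}
w^*\xi+\kappa\ge\frac{w^*\se}{8k}+c_2(|\xi|+\kappa)-O(1/n).\label{account}
\end{align}

\subsubsection{A bound for each query}
Define $\tilde q_l$ by $\tilde q_l^\circ=ap_l^\circ$. Then $(p_l,\tilde q_l)$ is feasible in \eqref{defB}, and $q_l^\circ-\tilde q_l^\circ=\xi p_l^\circ+\kappa_l$. We claim that
\begin{align}
I_l\le B-\Lambda(w^*\xi+\kappa_l)+\tfrac12\Lambda c_2(|\xi|+\kappa_l).\label{letter}
\end{align}
If $p_l$ lies in a sufficiently small fixed neighborhood of $p^*$, this follows from the mean value theorem between $\tilde q_l$ and $q_l$. Otherwise $I_l\le C-c_3$, because $|q_l-p_l|=o_\eps$ and $p^*$ is the unique maximizer. The right side of \eqref{letter} is at least $C-o_\eps$, so the claim holds in this case too.

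\subsubsection{Misses inside $\cL$ gain little}
Replace the $X_i$ in \eqref{defF} by $p^*\one$, one at a time. By \eqref{pseudo}, $F$ is within $kK_0\eta n$ of a constant, except with $P_\cL$-probability $O(n^{-2})$. Outside that event, $F\ge\sum_lI_l-2kK_0\eta n-O(1)$. By \eqref{defG}, $P_\cL(\cG^c)\le\se+O(n^{-3})\le\frac12$. Splitting the mean of $F$ over $\cG$ and $\cG^c$ gives
\begin{align*}
\E_\cL[F|\cG]\le\sum_lI_l+4kK_0\eta n\se+O(1).
\end{align*}
We combine this with \eqref{eta}, \eqref{account} and \eqref{letter}:
\begin{align*}
L-K_1\sigma\le\E_\cL[F|\cG]\le\sum_lI_l+\frac{\Lambda w^*}{16k}n\se+O(1)\le nB-n\Lambda\Big[\frac{w^*\se}{16k}+\frac{c_2}2(|\xi|+\kappa)\Big]+O(1).
\end{align*}
By \eqref{Llow}, $\se+|\xi|+\kappa=O(\sigma/n)$, and (P1) and (P3) follow. We also get $\sum_lI_l\ge nB-O(\sigma)$. With \eqref{letter}, this yields
\begin{align*}
\sum_l\big[(B-I_l)_++|\xi|+\kappa_l\big]=O(\sigma).
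\end{align*}
The point $(p_l,q_l)$ is within $|\xi|+\kappa_l$ of the feasible set. By compactness, the summand is bounded below outside any neighborhood of $\cM$. This gives (P2).

\subsection{Revealing a Codeword in Stages}\label{sec:reveal}
From now on $P$ and $\E$ refer to $P_\cL$, under which $X_1,\dots,X_k$ are i.i.d.\ with mean $p=(p_l)_l$. Fix a compact neighborhood of $\cM$ on which the objective of \eqref{defB} is at least $2C/3$. Call $l$ \emph{regular} if $(p_l,q_l)$ lies in it. For regular $l$ there is no clipping, $p_l$ is bounded away from $0$ and $1$, and the rows of $W_{q_l}$ are bounded apart in total variation. All but $O(\sigma)$ indices are regular. By \eqref{fano}, \eqref{Llow} and (P1),
\begin{align}
D(P_Y\|Q)=\sum_lI_l-I(Z;Y)=O(\sigma).\label{outdiv}
\end{align}

We now reveal information about one codeword $X$. Let $m$ and $\Sigma$ be its current conditional mean and covariance, and let $K_2$ be a constant. The following operation is called \emph{cleaning}. As long as $\Sigma$ has a unit eigenvector $v$ with eigenvalue $\beta>K_2$, reveal a random sign that equals $\pm1$ with probability
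\begin{align*}
\tfrac12\big(1\pm\ip v{X-m}/\sqrt n\big).
\end{align*}
This sign carries at most $\beta/n$ nats about $X$, by the $\chi^2$ bound, and it moves $m$ by $\pm\beta v/\sqrt n$. Since $m$ is a bounded martingale, cleaning stops almost surely. The information it reveals is at most $1/K_2$ times the expected squared displacement of $m$.

Stage $0$ consists of cleaning. Stage $j\ge1$ reveals a uniformly random index $l_j$ and the bit $X_{l_j}$, and then cleans. Let $\omega^j,m^j,\Sigma^j$ be the transcript, mean and covariance after stage $j$. Thus $\|\Sigma^j\|\le K_2$. Let $\Sigma^j_{\rm off}$ be $\Sigma^j$ with its diagonal set to zero.

\begin{lemma}\label{lem:reveal}
For a suitable $K_2$, uniformly in $j=O(\sigma)$,
\begin{align*}
\E\|m^j-p\|^2=O(\sigma)\qquad\text{and}\qquad\E\|\Sigma^j_{\rm off}\|_F^2=O(\sigma).
\end{align*}
\end{lemma}
\begin{IEEEproof}
We drop the index $j$. Martingale increments are orthogonal, so $I(X;\omega)\le j\log2+\E\|m-p\|^2/K_2$. Take $X=X_1$. For regular $l$, Pinsker's inequality gives $I(\omega;Y_l)\ge c\,\Var(m_l)$, where $c$ does not depend on $K_2$. Hence, by \eqref{outdiv},
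\begin{align*}
c\,\E\|m-p\|^2-O(\sigma)\le\sum_lI(\omega;Y_l)\le\E D(P_{Y|\omega}\|Q)\le O(\sigma)+I(X;\omega).
\end{align*}
Choosing $K_2=2/c$ proves the first claim and shows that $I(X;\omega)=O(\sigma)$.

Next run independent copies of the process on the $k$ codewords, and condition on the $k$ transcripts. The conditional law of $Y$ has expected divergence $O(\sigma)$ from $Q$, and hence also from the product of its own marginals. Let $\Gamma$ be the conditional covariance of $Z$. The Efron--Stein inequality gives $\|\Gamma\|\le kK_2$. Obtain $A$ from $\Gamma$ by setting the diagonal and the irregular rows and columns to zero. Then $\|A\|=O(1)$.

For regular $l$, there is a uniformly bounded function of $Y_l$ whose mean given $Z_l$ is $Z_l$. Let $\hat Z_l$ be this function minus its conditional mean, and let $\hat Z_l=0$ for irregular $l$. Then $\hat Z^\top A\hat Z$ has conditional mean $\|A\|_F^2$. We use the Hanson--Wright bound~\cite[Section 6.2]{vershynin}: for independent, centered, uniformly bounded coordinates and a matrix $A$ with zero diagonal,
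\begin{align*}
\log\E e^{t\hat Z^\top A\hat Z}\le Kt^2\|A\|_F^2\qquad\text{if }|t|\le c/\|A\|.
\end{align*}
Apply it under the product of the marginals, with a small constant $t$. The Donsker--Varadhan inequality then gives $\E\|A\|_F^2=O(\sigma)$.

It remains to exclude cancellation between the $k$ covariances. Call $l$ \emph{sound} for $i$ if it is regular and $1-m_{il}\ge(1-p_l)/2$. By the first claim, the expected number of unsound indices is $O(\sigma)$. For $l\ne l'$, put
\begin{align*}
T_{i,ll'}=\frac{\Sigma_{i,ll'}}{(1-m_{il})(1-m_{il'})}
\end{align*}
if both indices are sound for $i$, and put $T_{i,ll'}=0$ otherwise. These variables are bounded, at least $-1$, and i.i.d.\ in $i$. If $l$ and $l'$ are sound for all $i$, then
\begin{align*}
A_{ll'}=\prod_i(1-m_{il})(1-m_{il'})\cdot\Big(\prod_i(1+T_{i,ll'})-1\Big),
\end{align*}
and the first product is bounded below. Every row of $\Sigma_i$ has norm at most $K_2$, so each unsound index contributes $O(1)$ to the sums of squares below. Therefore
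\begin{align*}
\sum_{l\ne l'}\E\Big(\prod_i(1+T_{i,ll'})-1\Big)^2=O(\sigma).
\end{align*}
Fix $(l,l')$ and put $u=1+\E T_1\ge0$. The summand equals
\begin{align*}
(u^k-1)^2+(u^2+\Var\,T_1)^k-u^{2k}\ge(u-1)^2+u^{2k-2}\Var\,T_1.
\end{align*}
This is at least $c\,\E T_1^2$, as one sees by treating $u\ge\frac12$ and $u<\frac12$ separately. Summing, and restoring the unsound rows and columns, proves the second claim.
\end{IEEEproof}

\subsection{Change of Measure and Final Steps}\label{sec:tilt}
Let $\bar V_0$ be the average over $l$ of $\pi_{p_l}v_1(\pi_l,q_l)+(1-\pi_{p_l})v_0(\pi_l,q_l)$. Let $\bar V_1$ be the average of $\lambda_l^2[\pi_{p_l}(1-\pi_{p_l})-kp_l(1-p_l)^{2k-1}]$. It suffices to work along a subsequence on which both converge, and we use the same symbols for the limits. By (P2), $\bar V:=\bar V_0+\bar V_1\ge V_\eps$. Fix $\eta>0$ and $\vartheta>0$ with $\vartheta^2\bar V<1$. We will show that
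\begin{align}
P\{\imath\le nB+(3\eta-\vartheta\bar V)\sigma\}\ge n^{-\vartheta^2\bar V/2-o(1)}.\label{md}
\end{align}
The right side exceeds $\se+\alpha^{-k}/n$ for large $n$. So \eqref{cover} with $\gamma=\log n$ gives $L\le nB+(3\eta-\vartheta\bar V)\sigma+\log n$. Letting $\eta\to0$ and $\vartheta\bar V\to\sqrt{\bar V}$ then proves \eqref{main}.

\subsubsection{The tilted law of the codewords}
Run the stages on all $k$ codewords, now with common indices $l_j$. Let $\cF_j$ be the joint transcript after stage $j$. Given $\cF_j$, the codewords are independent under $P$, so
\begin{align*}
F_j:=\E[F|\cF_j]=F(m_1^j,\dots,m_k^j).
\end{align*}
Let $g_i^j$ be the gradient of the multilinear function $F$ in its $i$-th argument at this point. Its entries are at most $K_0$ in absolute value. By Efron--Stein, $\Var(F|\cF_j)=O(n)$. Define
\begin{align*}
H_j:=F-F_j-\sum_i\ip{g_i^j}{X_i-m_i^j}=\sum_l\phi_l^j,\qquad
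\phi_l^j:=-\lambda_l\sum_{J\subseteq[k],\,|J|\ge2}\ \prod_{i\in J}(m_{il}^j-X_{il})\prod_{i\notin J}(1-m_{il}^j).
\end{align*}
Each $\phi^j_l$ is bounded, and it has mean zero given $\cF_j$ and any one codeword. Fix $c>0$ with $|c\phi_l^j|\le\frac12$, and put $r=\lfloor\vartheta\sigma/c\rfloor$.

On $\cG$ we have $F\ge nB-O(\sigma)$, and $P(\cG)\to1$. By (P3) and Markov's inequality, $P\{F\le nB+\eta\sigma\}$ is bounded below. Since $\E(F-F_0)^2=O(n)$, so is the probability of $\cE:=\{F_0\le nB+2\eta\sigma\}$. Define
\begin{align*}
\frac{d\tilde P}{dP}=\frac{1_{\cE}}{P(\cE)}\prod_{j=0}^{r-1}\big(1-c\,\phi^j_{l_{j+1}}\big).
\end{align*}
The $j$-th factor is $\cF_{j+1}$-measurable. It has mean one given $\cF_j$, $l_{j+1}$ and all the data of any one codeword. This has two consequences.
\begin{itemize}
\item Given $\cF_j$, each single codeword, together with its later transcript, has the same law under $\tilde P$ as under $P$. In particular, the bounds of Lemma~\ref{lem:reveal} hold under $\tilde P$.
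\item Given $\cF_r$, the codewords have the same joint law under $\tilde P$ as under $P$.
\end{itemize}

\subsubsection{Drift}
Since $H_j$ is orthogonal to functions of a single codeword,
\begin{align*}
\tE[F_{j+1}-F_j|\cF_j]=-\frac cn\E[H_j(F-F_j)|\cF_j]=-\frac cn\E[H_j^2|\cF_j].
\end{align*}
Expand $\E[H_j^2|\cF_j]$ as a sum over $(l,l')$. A term with $l\ne l'$ is a bounded combination of the products $\prod_{i\in J}\Sigma^j_{i,ll'}$ with $|J|\ge2$. These terms therefore sum to $O(\sum_i\|\Sigma^j_{i,\rm off}\|_F^2)$. A term with $l=l'$ is a Lipschitz function of $(m^j_{il})_i$, and at $m^j_{il}=p_l$ it equals the $l$-th term in the average $\bar V_1$. By Lemma~\ref{lem:reveal}, uniformly in $j<r$,
\begin{align}
\tE\,\Big|\tE[F_{j+1}-F_j|\cF_j]+c\bar V_1\Big|=o(1).\label{drift}
\end{align}

\subsubsection{Fluctuations}
Put $\Delta_i^j=m_i^{j+1}-m_i^j$. By Lemma~\ref{lem:reveal} and orthogonality, $\sum_j\tE\|\Delta_i^j\|^2=O(\sigma)$. By Cauchy--Schwarz, $\sum_j\tE\|\Delta_i^j\|=O(\sigma)$ as well. Note that $\|g_i^{j+1}-g_i^j\|\le K_0\sum_{i'}\|\Delta_{i'}^j\|$.

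Given $\cF_j$ and $l_{j+1}$, the $\Delta_i^j$ are independent and centered under $P$, with covariances of norm at most $K_2$. The one-step density of $\tilde P$ is at most $2$. So Efron--Stein gives
\begin{align*}
\tE[(F_{j+1}-F_j)^2|\cF_j]\le2\sum_i\E\big[\ip{g_i^{j+1}}{\Delta_i^j}^2\big|\cF_j\big]\le K\sum_i\E\big[\ip{g_i^j}{\Delta_i^j}^2+\|\Delta_i^j\|^2\big|\cF_j\big].
\end{align*}
Each expectation on the right involves one codeword, so it is the same under $\tilde P$. Moreover,
\begin{align*}
\tE\ip{g_i^j}{\Delta_i^j}^2=\tE\,(g_i^j)^\top(\Sigma_i^j-\Sigma_i^{j+1})g_i^j.
\end{align*}
We sum by parts, using $\|\Sigma_i^j\|\le K_2$ and $\|g_i^j\|\le K_0\sqrt n$:
\begin{align*}
\sum_{j<r}\tE\ip{g_i^j}{\Delta_i^j}^2\le O(n)+O(\sqrt n)\sum_{j<r}\tE\|g_i^{j+1}-g_i^j\|=O(\sqrt n\,\sigma)=o(\sigma^2).
\end{align*}
Thus the martingale part of $F_r-F_0$ is $o(\sigma)$ in $L^2(\tilde P)$. With \eqref{drift} and $\tE(F-F_r)^2=O(n)$, we obtain
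\begin{align}
F=F_0-\vartheta\bar V_1\sigma+o(\sigma)\quad\text{in $\tilde P$-probability}.\label{shift}
\end{align}

\subsubsection{Cost of the tilt}
Define another law $\hat P$ by
\begin{align*}
\frac{d\hat P}{dP}=\prod_{j<r}\frac{1-c\,\phi^j_{l_{j+1}}}{1-cH_j/n}.
\end{align*}
Under $P$, the index $l_{j+1}$ is uniform given $\cF_j$ and all the codewords. Each factor thus has conditional mean one, and the tuple $X$ of codewords has the same law under $\hat P$ as under $P$. By data processing and $\log(1-x)\le-x$,
\begin{align*}
D(\tilde P_X\|P_X)\le D(\tilde P\|\hat P)\le O(1)-\frac cn\sum_{j<r}\tE H_j.
\end{align*}
The linear terms in $H_j$ have mean zero under $\tilde P$. By \eqref{drift}, $\tE H_j=\tE(F_r-F_j)=-(r-j)(c\bar V_1+o(1))$. Therefore
\begin{align}
D(\tilde P_X\|P_X)\le\big(\tfrac12\vartheta^2\bar V_1+o(1)\big)\log n.\label{cost}
\end{align}

\subsubsection{Tilting the noise}
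Put $\tau=\vartheta\sigma/n$. Given the codewords, draw each $Y_l$ from the law proportional to $W_{q_l}(y|Z_l)e^{-\tau\imath_l}$. Let $\mathsf V=\sum_lv_{Z_l}(\pi_l,q_l)$. The $\imath_l$ are uniformly sub-exponential. By Taylor's formula, $\imath$ now has conditional mean $F-\tau\mathsf V+O(n\tau^2)$ and conditional variance $O(n)$. The added divergence is $\tau^2\mathsf V/2+O(n\tau^3)$.

The function $\mathsf V$ has the same multilinear form as $F$, so $\Var(\mathsf V|\cF_r)=O(n)$. Lemma~\ref{lem:reveal} then gives $\tE|\mathsf V-n\bar V_0|=o(n)$. By \eqref{shift}, the event in \eqref{md} has tilted probability $1-o(1)$. By \eqref{cost}, the tilted law of $(X,Y)$ has divergence at most $(\frac12\vartheta^2\bar V+o(1))\log n$ from $P$. Data processing for the indicator of that event gives \eqref{md}. \hfill$\square$

\section{Proof of Third-Order Asymptotics (Theorem~\ref{th3})}
Write $\pi^*=\pi_{q^*}$. Here $\lambda=0$, so $V$ is the variance of the information density. It is positive unless $W_{q^*}$ is noiseless. We use the following case of~\cite[Lemma 47]{ppv}. If $S$ is a sum of $n$ independent, uniformly bounded variables and $\Var\,S\ge cn$, then
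\begin{align}
\E[e^{-S};S\ge A]\le Ke^{-A}/\sqrt n\quad\text{for all }A.\label{l47}
\end{align}

\subsection{Achievability Proof}
Use the procedure of Section~\ref{sec:ach} with independent Bernoulli$(q^*)$ bits and $k\log N=nC+O(\sqrt n)$. By Lemma~\ref{lem:strict} and the proof of Lemma~\ref{lem:thr}, the terms with $|J|<k$ contribute $O(1/n)$. It remains to treat $t=k$ and $J=[k]$. Write $\imath=\imath_{[k]}$.

For $j<k$, the laws $\bar W_j(\cdot|0)$ and $\bar W_k(\cdot|0)$ are $n$-fold products of two distinct distributions. Their ratio at $Y$ is therefore below $n^{-k-1}$, except with exponentially small probability. These terms sum to at most $kN^ke^{-\imath}/n$.

The term $j=k$ equals $N^ke^{-\imath}$. If $\chi=1$, we improve it as follows. Some output letter has two distinct positive transition probabilities. Except with exponentially small probability, it occurs at least $cn$ times in $Y$. The probability bounded in \eqref{markov} equals $\E[e^{-S};S\ge\imath]$, where $S$ is the information density of an independent draw from the posterior of $Z$ given $Y$. By \eqref{l47}, it is at most $Ke^{-\imath}/\sqrt n$.

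In both cases the error probability is at most
\begin{align*}
\E\min\{1,KN^kn^{-\chi/2}e^{-\imath}\}+O(1/n).
\end{align*}
If $V>0$, then \eqref{l47} bounds this by $\Pr\{\imath\le\log(KN^kn^{-\chi/2})\}+O(n^{-1/2})$, and the Berry--Esseen theorem gives the claim. If $V=0$, then $\imath=nC$ and the claim is immediate.

\subsection{Converse Proof}
By degradation, we may assume that every query uses $W_{q^*}$. We omit $q^*$ from the notation.

Let $\chi=0$, and let $n'$ be the number of unerased responses. Given the erasure pattern, at most $2^{n'}$ response words are relevant. So $1-\eps\le\E\min\{1,2^{n'}e^{-L}\}$. For a noiseless channel this gives $L\le nC+O(1)$. Otherwise $n'$ is binomial, with point probabilities $O(n^{-1/2})$. Then $1-\eps\le\Pr\{n'\log2\ge L\}+O(n^{-1/2})$, and the Berry--Esseen theorem gives the claim.

Let $\chi=1$. Following~\cite{tt}, fix a small $\zeta>0$ and put $\pi_j=\pi^*+j/\sqrt n$ for integers $|j|\le\zeta\sqrt n$. Let $Q$ be the mixture of the laws $Q_{\pi_j}^n$ with weights proportional to $e^{-|j|}$. Fix $z$ with a fraction $\pi$ of ones, and choose the nearest $\pi_j$. Then
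\begin{align*}
\log(W/Q)\le\log(W/Q_{\pi_j}^n)+|j|+O(1).
\end{align*}
If $|\pi-\pi^*|\le\zeta$, then by \eqref{tangent} the logarithm on the right has mean at most $nC-cj^2+O(1)$. Its variance is $nV+O((|j|+1)\sqrt n)\ge nV/2$. By the Berry--Esseen theorem, with probability at least $\eps+n^{-1/2}$,
\begin{align*}
\log(W/Q)\le nC+\sqrt{nV}\,\Phi^{-1}(\eps)-cj^2+O(|j|+1)\le nC+\sqrt{nV}\,\Phi^{-1}(\eps)+O(1).
\end{align*}
If $|\pi-\pi^*|>\zeta$, then by \eqref{tangent} the mean is at most $nI(\pi_j)\le n(C-c)$, and Chebyshev's inequality gives the same final bound. This bound is uniform in $z$. Applying \eqref{cover} with $\gamma=\frac12\log n+1$ completes the proof. \hfill$\square$

\section{Conclusion}
With query-dependent noise, the allowed error probability can be traded for better noise conditions. We determined the resulting rate, the exact $\sqrt{n\log n}$ term for small $\eps$ or a single target, and the exact logarithmic term for query-independent noise.

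Several questions remain. For $k\ge2$, we do not know the largest $\eps_0$ in Theorem~\ref{th2}(b), or the second-order term beyond it. We also do not know whether $C_\eps$ can be discontinuous. Finally, Theorems~\ref{th2} and~\ref{th3} leave out degenerate channels, such as those with $\lambda=0$ at the optimum and $C<\bar C$.

\appendices
\section{One Deterministic Design for All Densities}\label{app:det}
The definition in~\cite{zbh} can be read as requiring deterministic queries that work for every density. We show that \eqref{old} fails under this reading too. Let $k\ge3$ and $\eps<k^{-k}/2$. Choose $N\ge(c/\delta)^d$ sets of positive volume, at mutual distance more than $2\delta$, on each of which the codeword is constant.

Suppose that the codeword of one set $\cB_0$ is covered by the OR of the codewords of $k-1$ others, $\cB_1,\dots,\cB_{k-1}$. Take a density that gives mass $1/k$ to each of these sets. The configurations
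\begin{align*}
(\cB_0,\cB_1,\cB_2,\dots,\cB_{k-1})\qquad\text{and}\qquad(\cB_1,\cB_1,\cB_2,\dots,\cB_{k-1})
\end{align*}
each have probability $k^{-k}$, and they produce the same response law. Avoiding a miss in the first requires an output within $\delta$ of $\cB_0$, which is a false alarm in the second. One of the two error probabilities is then at least $k^{-k}/2$, a contradiction.

Hence no codeword is covered by $r=k-1$ others. F\"uredi~\cite{furedi} proved that such a family has size at most $r+\binom n{\lceil(n-r)/\binom{r+1}2\rceil}$. It follows that
\begin{align*}
-dk\log\delta\le nk\,h\Big(\frac2{k(k-1)}\Big)+o(n).
\end{align*}
The coefficient of $n$ tends to zero as $k$ grows, whereas $C$ does not depend on $k$ for a query-independent channel.

\section{Abandonment Is Not Always Optimal}\label{app:ex}
Fix $\eps>\frac12$ and let $k$ be large. Take the BEC with $f(q)=\min\{\frac12,K(q-\frac1{2k})_+\}$. As $K\to\infty$,
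\begin{align*}
B_\eps\to h(\pi_{1/(2ka)})=h(e^{-1/2})+O(1/k).
\end{align*}
Now use two equiprobable classes with parameters $(1\pm\Delta)/(2k)$, where $\Delta$ is a small absolute constant. Then $q=1/(2k)$, and the channel is noiseless. Put $\ell_J=-\sum_{i\in J}\log(1-p(\omega_i))$ and $\ell=\ell_{[k]}\in[\frac14,\log2]$. The expectation in \eqref{defR} equals $e^{-\ell}\psi(\ell_J)$, where $\psi(x)=e^xh(e^{-x})$.

We have $\psi(0)=0$ and $\psi'(x)=\sum_{j\ge1}e^{-(j-1)x}/j$, so $\psi''\le-\frac14$ on $(0,\log2]$. With $u=1-|J|/k$ and absolute constants, it follows that
\begin{align*}
\frac{\psi(\ell_J)}{\ell_J}\ge(1+cu)\frac{\psi(\ell)}\ell,\qquad\frac{\ell_J}{|J|}\ge\big(1-O(\Delta)u\big)\frac\ell k.
\end{align*}
For small $\Delta$, the minimum in \eqref{defR} is thus attained at $J=[k]$, and $\sR=h(e^{-\ell})$. By the central limit theorem, $\ell\ge\frac12+c'/\sqrt k$ with probability more than $1-\eps$, where $c'>0$ does not depend on $k$. Hence $C_\eps\ge h(e^{-1/2})+c''/\sqrt k$, with $c''>0$ independent of $k$ and $K$. This exceeds $B_\eps$ when first $k$ and then $K$ are chosen large.

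\begin{thebibliography}{99}
\bibitem{renyi} A. R\'enyi, ``On a problem of information theory,'' \emph{MTA Mat. Kut. Int. K\"ozl. B}, vol.~6, 1961.
\bibitem{jedynak} B. Jedynak, P. I. Frazier, and R. Sznitman, ``Twenty questions with noise: Bayes optimal policies for entropy loss,'' \emph{J. Appl. Probab.}, vol.~49, 2012.
\bibitem{kaspi18} Y. Kaspi, O. Shayevitz, and T. Javidi, ``Searching with measurement dependent noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{kaspi15} Y. Kaspi, O. Shayevitz, and T. Javidi, ``Searching for multiple targets with measurement dependent noise,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{zbh} L. Zhou, L. Bai, and A. O. Hero, ``Resolution limits of non-adaptive 20 questions search for multiple targets,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~8, pp.~4964--4982, 2022, arXiv:2101.06843.
\bibitem{zh21} L. Zhou and A. O. Hero, ``Resolution limits for the noisy non-adaptive 20 questions problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~4, pp.~2055--2073, 2021.
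\bibitem{zh25} L. Zhou and A. O. Hero, ``Twenty questions with random error,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~22, no.~4, pp.~394--604, 2025.
\bibitem{sun} C. Sun, L. Zhou, J. Wang, W. Yuan, C. Jiang, and A. O. Hero, ``Resolution limits of non-adaptive 20 questions estimation for tracking multiple moving targets,'' arXiv:2507.02274, 2025.
\bibitem{pthesis} Y. Polyanskiy, ``Channel coding: Non-asymptotic fundamental limits,'' Ph.D. dissertation, Princeton University, 2010.
\bibitem{kv15} V. Kostina and S. Verd\'u, ``Channels with cost constraints: Strong converse and dispersion,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{yang} W. Yang, G. Caire, G. Durisi, and Y. Polyanskiy, ``Optimum power control at finite blocklength,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{scarlett} J. Scarlett, A. Martinez, and A. Guill\'en i F\`abregas, ``Second-order rate region of constant-composition codes for the multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
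\bibitem{yt} R. C. Yavas and V. Y. F. Tan, ``Second-order asymptotics of the maximum weighted sum rate for discrete memoryless multiple-access channels,'' arXiv:2612.18352, 2026.
\bibitem{tan} V. Y. F. Tan, ``Second-order asymptotics for the Gaussian MAC on the relative interior of the sum-rate face,'' arXiv:2609.18013, 2026.
\bibitem{eldan} R. Eldan, ``Thin shell implies spectral gap up to polylog via a stochastic localization scheme,'' \emph{Geom. Funct. Anal.}, vol.~23, 2013.
\bibitem{han} T. S. Han, \emph{Information-Spectrum Methods in Information Theory}. Springer, 2003.
\bibitem{kv13} V. Kostina and S. Verd\'u, ``Lossy joint source-channel coding in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{fk} A. Frieze and R. Kannan, ``Quick approximation to matrices and applications,'' \emph{Combinatorica}, vol.~19, 1999.
\bibitem{ppv} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
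\bibitem{tt} M. Tomamichel and V. Y. F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{aw} Y. Altu\u{g} and A. B. Wagner, ``The third-order term in the normal approximation for singular channels,'' in \emph{Proc. IEEE ISIT}, 2014.
\bibitem{yke} R. C. Yavas, V. Kostina, and M. Effros, ``Random access channel coding in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021.
\bibitem{vershynin} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{furedi} Z. F\"uredi, ``On $r$-cover-free families,'' \emph{J. Combin. Theory Ser. A}, vol.~73, 1996.
\end{thebibliography}

\end{document}
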